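\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\csm}{csm}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Chern number inequalities on smooth tropical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection product of \cite{A09}, extended to all matroid fans in \cite{FR10} and \cite{S10}, assigns Chern numbers to every smooth tropical variety. For surfaces they satisfy $c_1^2\le 3c_2$ by \cite{M23}. We prove two generalizations that hold in every dimension $d$ and need no realizability assumption. The first is $(d-2)\,c_1^d\le 2d\,c_1^{d-2}c_2$. It shows that the largest possible Chern slope tends to $2$ as $d$ grows, as it does for complex manifolds with ample canonical class. The second bounds every Chern number by the corresponding Chern ratio of $\PP^d$ times a sum of local Betti numbers, and here all constants are optimal in every dimension. We do not obtain the exact Miyaoka--Yau bound $2+2/d$ for the slope; our bound is $2+4/(d-2)$. For cycles and rational functions we use the language of \cite{AR07}.
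\end{abstract}

\maketitle

\section{Chern numbers of tropical linear spaces}\label{sec-chern}

A complex projective manifold of dimension $d$ with ample canonical class satisfies
\begin{equation}\label{eq-yau}
 c_1^d\le \frac{2(d+1)}{d}\,c_1^{d-2}c_2,
\end{equation}
with equality for ball quotients \cite{Y77}. Here and below $c_j$ is a Chern class of the \emph{cotangent} bundle. Our aim is to find out how much of this remains true for smooth tropical varieties. Tropical intersection products are defined on the level of cycles, so the question is a local one about the fan $B(M)$ of a matroid $M$ of rank $d+1$. We will show that every such fan satisfies
$$ (d-2)\,c_1^d\le 2d\,c_1^{d-2}c_2 \qquad\text{and}\qquad
 c_{\lambda_1}\cdots c_{\lambda_m}\le \frac{\mu(M)}{d+1}\prod_{i=1}^m\binom{d+1}{\lambda_i},$$
where $\lambda_1+\dots+\lambda_m=d$ and $\mu(M)$ is the absolute value of the M\"obius number of the lattice of flats. These are theorems \ref{thm-slope} and \ref{thm-all}. Section \ref{sec-global} carries them over to arbitrary smooth varieties.

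The present section sets up the Chern classes and proves the two properties we need: they are effective, and they change in a controlled way when an element is deleted.

Unless we say otherwise, $M$ is a loopless matroid of rank $r=d+1$ on a set $E$. Sums over flats run over the flats different from $\emptyset$ and $E$.

\begin{definition}[Tropical linear spaces]
For $S\subseteq E$ let $v_S:=-\sum_{i\in S}e_i\in\RR^E/\RR(1,\dots,1)$. The fan $B(M)$ consists of the cones generated by $v_{F_1},\dots,v_{F_k}$ for all chains of flats $\emptyset\subsetneq F_1\subsetneq\dots\subsetneq F_k\subsetneq E$. Its maximal cones have dimension $d$ and weight one. The free matroid on $E$ yields a complete fan $\Sigma_E$, and every $B(M)$ is a subfan of it. The uniform matroid of rank $k+1$ on $n+1$ elements yields a refinement of the space $L^n_k$ of \cite{A09}.
\end{definition}

\begin{notation}\label{not-ring}
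For $\emptyset\subsetneq S\subsetneq E$ let $x_S$ be the function that is linear on the cones of $\Sigma_E$, takes the value one at $v_S$ and vanishes on the other rays. For $i\in E$ put
$$\alpha_i:=\sum_{S\ni i}x_S, \qquad\text{so that}\qquad \alpha_i(w)=\max_{j\in E}w_j-w_i.$$
We restrict all these functions to $B(M)$ and compute in the ring they generate, modulo the ideal generated by the linear functions. This is the Chow ring of $M$. In it all $\alpha_i$ have the same class $\alpha$, and we put $\beta:=\sum_Fx_F-\alpha$. A function $f$ on the flats with $f(\emptyset)=0$ defines the class
$$[f]:=\sum_F f(F)\,x_F-f(E)\,\alpha .$$
Note that $[f]=0$ if $f$ is additive, that is, if $f(F)=\sum_{i\in F}b_i$ for some numbers $b_i$.

The intersection product $P\cdot B(M)$ depends only on the class of $P$ (cf.\ \cite{K09}). We write $\la P\ra_M$ or $\la P\ra$ for the weight of the origin in the product of $B(M)$ with the degree $d$ part of $P$. If $P$ has degree $d-k$, the weight of $P\cdot B(M)$ on the cone of $F_1\subsetneq\dots\subsetneq F_k$ is $\la x_{F_1}\cdots x_{F_k}P\ra$. These numbers depend only on the lattice of flats.
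\end{notation}

We will use the following standard facts, for which we refer to \cite[section 2]{BHMPW20} and \cite[section 3]{FR10}.

\begin{lemma}\label{lem-standard}
\begin{enumerate}
\item For every flat $F\neq\emptyset,E$ there is a ring homomorphism $\rho_F$ from the Chow ring of $M$ to the tensor product of the Chow rings of $M|F$ and $M/F$ such that
$$\rho_F[f]=[\,G\mapsto f(G)\,]\otimes 1+1\otimes[\,G\mapsto f(G\cup F)-f(F)\,]$$
and $\la x_FP\ra_M=(\la\cdot\ra_{M|F}\otimes\la\cdot\ra_{M/F})(\rho_FP)$ for all $P$.
\item Let $d\ge1$ and let $\pi$ be the map that forgets the coordinate $e\in E$. Then $\pi^*[f]=[\,F\mapsto f(F\setminus e)\,]$. We have $\la\pi^*P\ra_M=\la P\ra_{M\setminus e}$ if $e$ is not a coloop of $M$, and $\la\pi^*P\ra_M=0$ if it is.
\end{enumerate}
\end{lemma}

\begin{definition}[Chern classes]\label{def-chern}
Let $N$ be any matroid on $E$, possibly with loops. For $1\le i\le\rk N$ we put
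$$u_i(N):=\sum_{\rk_N(S)\ge i}x_S-\alpha,$$
the sum running over proper subsets $S$ of $E$. We let $c_j(N)$ be the $j$-th elementary symmetric polynomial in the $u_i(N)$. For $N=M$ we just write $u_i$ and $c_j$, and we call
$$K:=c_1=[\rk]$$
the \emph{canonical class} of $B(M)$. For a partition $\lambda=(\lambda_1,\dots,\lambda_m)$ of $d$ the number $c_\lambda(M):=\la c_{\lambda_1}\cdots c_{\lambda_m}\ra_M$ is a \emph{Chern number} of $M$.
\end{definition}

Observe that $u_1=\beta$ and $u_r=-\alpha$. For a flat $F$ of rank $k$, lemma \ref{lem-standard} (a) gives
\begin{equation}\label{eq-split}
 \rho_F(u_i)=u_i\otimes1\quad(i\le k),\qquad \rho_F(u_i)=1\otimes u_{i-k}\quad(i>k).
\end{equation}

\begin{remark}\label{rem-csm}
These classes are not new. The cycle $(-1)^jc_j\cdot B(M)$ is the Chern--Schwartz--MacPherson cycle $\csm_{d-j}(M)$ of \cite{LRS17}; see \cite{BEST21} and, for the product formula above, \cite{CL24}. In particular $\la c_d\ra_M$ is Crapo's beta invariant. Our Chern numbers are those of \cite{M23} multiplied by $(-1)^d$. If $M$ comes from a hyperplane arrangement, they are the Chern numbers of the logarithmic cotangent bundle of the wonderful compactification \cite{BEST21}.
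\end{remark}

There is a convenient description of the $u_i(N)$ on a single maximal cone of $\Sigma_E$. Such a cone corresponds to an ordering of $E$. Let $b_1,b_2,\dots$ be the basis of $N$ that the greedy algorithm selects for this ordering. Fix $o\in E$ and consider the linear functions $\ell_j:=\alpha_j-\alpha_o$. If we represent $\alpha$ by $\alpha_o$, then
\begin{equation}\label{eq-greedy}
 u_i(N)=\ell_{b_i}\qquad\text{on this cone.}
\end{equation}

The following positivity statement is due to \cite{BEST21}. We include its short proof in our notation.

\begin{lemma}\label{lem-positive}
Let $P$ be a product of classes $c_j(N)$, where $j$ and the matroid $N$ on $E$ may change from factor to factor. Then $P\cdot C$ is effective for every effective cycle $C$ supported on cones of $\Sigma_E$. In particular $\la x_{F_1}\cdots x_{F_k}P\ra_M\ge0$ for pairwise distinct flats $F_1,\dots,F_k$.
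\end{lemma}
\begin{proof}
In a vector space the product of two effective cycles is effective, by the fan displacement rule (cf.\ \cite{K09}). By \cite[corollary 9.8]{AR07} it is therefore enough to show that $c_j(N)\cdot\Sigma_E$ is effective.

Apply lemma \ref{lem-standard} (a) to the free matroid. The map $\rho_S$ sends the $u_i(N)$ to the $u_i(N|S)$ and the $u_i(N/S)$. Hence every weight of $c_j(N)\cdot\Sigma_E$ is a product of numbers of the form $\deg(c_{n-1}(N')\cdot\Sigma_{E'})$, where $N'$ is a minor of $N$ on a set $E'$ with $n$ elements.

For $n=1$ this number is one, so let $n\ge2$. If $\rk N'\le n-2$ then $c_{n-1}(N')=0$. If $\rk N'=n$, then \eqref{eq-greedy} shows that $c_{n-1}(N')$ is a polynomial in linear functions, and we get zero again. Suppose finally that $N'$ has a unique circuit $Z$, and choose $o\in Z$. The greedy basis omits the last element $j$ of $Z$, and $-\ell_j$ agrees on the cone with the convex function $\varphi(w)=\max_{i\in Z}w_i-w_o$. Thus
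$$(1-\varphi)\sum_jc_j(N')=\prod_{i\in E'}(1+\ell_i)=1$$
in the Chow ring. So $c_{n-1}(N')=\varphi^{n-1}$, and this has non-negative degree.
\end{proof}

\begin{notation}\label{not-phi}
Let $t_1,\dots,t_m$ be variables and put
$$Q(x):=\prod_{h=1}^m(1+t_hx)=\sum_aQ_ax^a,\qquad \Phi(N):=\prod_iQ(u_i(N))=\prod_{h=1}^m\Big(\sum_jc_j(N)\,t_h^j\Big).$$
The coefficient of $t_1^{\lambda_1}\cdots t_m^{\lambda_m}$ in $\la\Phi(M)\ra_M$ is $c_\lambda(M)$. By \eqref{eq-split} we have $\rho_F\Phi(M)=\Phi(M|F)\otimes\Phi(M/F)$.
\end{notation}

\begin{lemma}\label{lem-deletion}
Let $d\ge1$, let $e\in E$ and let $\pi$ forget the coordinate $e$.
\begin{enumerate}
\item If $e$ is a coloop, then $\Phi(M)=\pi^*\Phi(M\setminus e)$.
\item If $e$ is not a coloop, let $D$ be the sum of all $x_F$ such that $e$ is a coloop of $M|F$, and put $\nu:=-D$. Then
$$\Phi(M)\,Q(\nu)=\pi^*\Phi(M\setminus e).$$
Moreover $\nu=[f]$, where $f(F)=1$ if $e\in\cl(F\setminus e)$ and $f(F)=0$ otherwise. In particular $\nu$ is a pull-back along $\pi$.
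\end{enumerate}
\end{lemma}
\begin{proof}
We use \eqref{eq-greedy} with $o\ne e$. Fix a maximal cone of $\Sigma_E$ and let $I$ and $I'$ be the greedy bases of $M$ and $M\setminus e$. In case (a) we have $I=I'\cup e$. So $\Phi(M)=Q(\ell_e)\,\pi^*\Phi(M\setminus e)$ as functions, and $Q(\ell_e)=1$ in the Chow ring.

In case (b) there are two possibilities. Either $e\notin I$; then $I'=I$ and $D=0$ on our cone. Or $I'=(I\setminus e)\cup e'$ for an element $e'$ that comes after $e$; then $D=\alpha_e-\alpha_{e'}=\ell_e-\ell_{e'}$ on our cone. Either way
$$\Phi(M)\,Q(\ell_e-D)=Q(\ell_e)\,\pi^*\Phi(M\setminus e)$$
as functions on $B(M)$, which proves the formula. Finally $D+[f]=\sum_{F\ni e}x_F-\alpha=0$.
\end{proof}

\begin{example}\label{ex-uniform}
We call $e$ a \emph{free element} of $M$ if it is not a coloop and lies in $\cl(S)$ only for those $S\subseteq E\setminus e$ that span $M$. Then $\nu=-\alpha$, and $B(M)$ is the modification of $B(M\setminus e)$ along $\alpha$. Starting from $\RR^d$ we find that $L^n_d$ has total Chern class $(1-\alpha)^{-(n-d)}$. Its Chern numbers are therefore $\prod_i\binom{n-d+\lambda_i-1}{\lambda_i}$, in agreement with \cite{M23}.
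\end{example}

\section{The Chern slope of a tropical linear space}\label{sec-slope}

The goal of this section is the following theorem.

\begin{theorem}\label{thm-slope}
Every loopless matroid $M$ of rank $d+1\ge3$ satisfies
$$(d-2)\,\la c_1^d\ra_M\le 2d\,\la c_1^{d-2}c_2\ra_M .$$
\end{theorem}

We first express the second Chern class through the degrees of $\alpha$ and $\beta$ on the curve $K^{d-1}\cdot B(M)$. The main step is then to bound the degree of $\alpha$ on this curve by the degree of $K$.

\begin{notation}
We put
$$V(M):=\frac{\la K^d\ra_M}{d!},\qquad A(M):=\frac{\la\alpha K^{d-1}\ra_M}{(d-1)!},$$
where $A(M):=0$ if $d=0$. For flats $F\subsetneq G$ we abbreviate $V((M|G)/F)$ to $V(F,G)$, and likewise for $A$. We fix a basis $I$ of $M$ and put
$$s(F):=\rk F-|F\cap I|\ge0 .$$
\end{notation}

Since additive functions have class zero, we have $K=\sum_Fs(F)\,x_F$. Moreover $\rho_FK=K\otimes1+1\otimes K$ and $\rho_F\alpha=1\otimes\alpha$. Lemma \ref{lem-standard} (a) thus gives, for $d\ge1$,
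\begin{align}
 \la x_FK^{d-1}\ra&=(d-1)!\;V(\emptyset,F)\,V(F,E),\label{eq-ray}\\
 A(M)&=\sum_{F\ni e}V(\emptyset,F)\,V(F,E)\qquad\text{for every }e\in E,\label{eq-A0}\\
 d\,V(M)&=\sum_Fs(F)\,V(\emptyset,F)\,V(F,E),\label{eq-V}\\
 (d-1)\,A(M)&=\sum_Fs(F)\,V(\emptyset,F)\,A(F,E).\label{eq-A}
\end{align}
All numbers $V$ are non-negative by lemma \ref{lem-positive}, and hence so are all numbers $A$.

\begin{lemma}\label{lem-c2}
For $d\ge2$ we have
$$(d-1)\,\la(K^2-2c_2)K^{d-2}\ra=\la(K+\alpha-\beta)K^{d-1}\ra .$$
\end{lemma}
\begin{proof}
For $1\le k\le d$ put $y_k:=u_k-u_{k+1}=\sum_{\rk F=k}x_F$ and $K_k:=u_1+\dots+u_k$. If $F$ has rank $k$, then $\rho_FK_k=K\otimes1$ by \eqref{eq-split}. Hence
$$\la x_FK_kK^{d-2}\ra=(d-2)!\,(k-1)\,V(\emptyset,F)\,V(F,E).$$
Comparing with \eqref{eq-ray} we obtain $(d-1)\la y_kK_kK^{d-2}\ra=(k-1)\la y_kK^{d-1}\ra$. We add these equations for $k=1,\dots,d$. Summation by parts gives
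$$\sum_{k=1}^dy_kK_k=\sum_{i=1}^ru_i^2-u_rK,\qquad \sum_{k=1}^d(k-1)\,y_k=K-u_1-d\,u_r .$$
The claim follows because $\sum_iu_i^2=K^2-2c_2$, $u_1=\beta$ and $u_r=-\alpha$.
\end{proof}

\begin{lemma}\label{lem-disconnected}
Let $M$ be disconnected. Then $V(M)=0$. If $M$ has exactly two components $M_1$ and $M_2$, then $A(M)=V(M_1)V(M_2)$. If it has more, then $A(M)=0$.
\end{lemma}
\begin{proof}
By induction on the rank, $V(\emptyset,F)V(F,E)$ vanishes unless both $M|F$ and $M/F$ are connected. For disconnected $M$ this happens only if there are exactly two components and $F$ is one of them. In that case $s(F)=0$. Now apply \eqref{eq-V} and \eqref{eq-A0}.
\end{proof}

\begin{lemma}\label{lem-cut}
Let $M$ be connected and let $G\ne\emptyset,E$ be a flat. Let $\mathcal U_G$ be the set of flats $F\subsetneq G$ such that $G\setminus F$ is a union of components of $M/F$. Then $\emptyset\notin\mathcal U_G$ and
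$$\sum_{F\in\mathcal U_G}V(\emptyset,F)\,V(F,G)\le A(\emptyset,G).$$
If $M|G$ is disconnected, the sum on the left is zero.
\end{lemma}
\begin{proof}
Let $X:=E\setminus G$, and for flats $F\subseteq G$ put
$$\delta(F):=\rk G-\rk F+\rk(F\cup X)-r .$$
This function is non-negative and non-increasing in $F$, and it vanishes exactly on $\mathcal U_G\cup\{G\}$. As $M$ is connected we have $\delta(\emptyset)>0$. In particular the sum is empty if $\rk G=1$, so let $k:=\rk G\ge2$.

Let $f$ be the indicator function of $\mathcal U_G\cup\{G\}$. We claim that the divisor $-[f]\cdot B(M|G)$ is effective. A cone of codimension one belongs to a chain with a single gap $F\subsetneq F'$ of rank two. By lemma \ref{lem-standard} (a) its weight is
$$\big(f(F')-f(F)\big)-\sum_{F\subsetneq H\subsetneq F'}\big(f(H)-f(F)\big).$$
This can only be negative if $f(F)=0$ and $f(H)=f(H')=1$ for two different flats $H,H'$ in the gap. But submodularity of the rank gives
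$$\delta(F)+\delta(F')\le\delta(H)+\delta(H')=0$$
in that case, so $f(F)=1$. This proves the claim.

By lemma \ref{lem-positive} it follows that $\la[f]\,K^{k-2}\ra_{M|G}\le0$. Since $[f]=\sum_{F\in\mathcal U_G}x_F-\alpha$, this is the asserted inequality by \eqref{eq-ray}.

Now suppose that $M|G$ is disconnected and that some $F\in\mathcal U_G$ contributes to the sum. As in the proof of lemma \ref{lem-disconnected}, $F$ is then a component of $M|G$. Together with $\delta(F)=0$ this gives
$$\rk(G\setminus F)=\rk G-\rk F=r-\rk(F\cup X).$$
So $G\setminus F$ is a separator of $M$, which is impossible.
\end{proof}

We can now carry out the main step.

\begin{theorem}\label{thm-Kalpha}
Let $M$ be connected of rank $d+1\ge2$. Then
$$\la\alpha K^{d-1}\ra_M\le\la K^d\ra_M .$$
\end{theorem}
\begin{proof}
We prove $A(M)\le d\,V(M)$ for all connected $M$ by induction on $d$. For $d=0$ both sides vanish. For $d=1$ the matroid has $n\ge3$ flats of rank one, and $A(M)=1\le n-2=V(M)$.

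Let $d\ge2$. We split the sum \eqref{eq-A} according to the number of components of $M/F$. By lemma \ref{lem-disconnected} only one or two components can contribute. If $M/F$ is connected, the induction hypothesis gives $A(F,E)\le(d-\rk F)\,V(F,E)$. So these flats contribute at most
\begin{equation}\label{eq-first}
 \sum_Fs(F)\,(d-\rk F)\,V(\emptyset,F)\,V(F,E).
\end{equation}

Suppose next that $M/F$ has exactly two components $G_1\setminus F$ and $G_2\setminus F$. Then $G_1$ and $G_2$ are flats with
$$G_1\cap G_2=F,\qquad G_1\cup G_2=E,\qquad \rk G_1+\rk G_2=r+\rk F .$$
Hence $s(F)=s(G_1)+s(G_2)$. Moreover $(M|G_2)/F=M/G_1$ and $(M|G_1)/F=M/G_2$. By lemma \ref{lem-disconnected} the summand belonging to $F$ is therefore
$$\sum_{i=1}^2s(G_i)\,V(\emptyset,F)\,V(F,G_i)\,V(G_i,E),$$
and we have $F\in\mathcal U_{G_i}$ for both $i$. The flats of the second kind thus contribute at most
$$\sum_Gs(G)\,V(G,E)\sum_{F\in\mathcal U_G}V(\emptyset,F)\,V(F,G).$$
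By lemma \ref{lem-cut} the inner sum is zero if $M|G$ is disconnected. Otherwise it is at most $A(\emptyset,G)$, and $A(\emptyset,G)\le(\rk G-1)\,V(\emptyset,G)$ by induction. So the contribution is at most
\begin{equation}\label{eq-second}
 \sum_Gs(G)\,(\rk G-1)\,V(\emptyset,G)\,V(G,E).
\end{equation}
Adding \eqref{eq-first} and \eqref{eq-second} and using \eqref{eq-V}, we get $(d-1)A(M)\le(d-1)\,d\,V(M)$.
\end{proof}

\begin{example}
Theorem \ref{thm-Kalpha} is sharp in every dimension, since $K=\alpha$ on $L^{d+1}_d$. It does not come from effectivity of the divisor $(K-\alpha)\cdot B(M)$. For instance, let $M$ be the matroid of five points in the plane that lie on two lines with three points each. Then $(K-\alpha)\cdot B(M)$ has weight $-1$ on the ray of the common point. Nevertheless $\la\alpha K\ra=\la K^2\ra=2$.
\end{example}

\begin{proof}[Proof of theorem \ref{thm-slope}]
We have $\sum_Fx_F=\alpha+\beta$ and $\sum_F(\rk F)\,x_F=K+r\alpha$. Hence
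$$d\beta-\alpha-K=\sum_F(d-\rk F)\,x_F .$$
The coefficients on the right are non-negative, so \eqref{eq-ray} gives $d\,\la\beta K^{d-1}\ra\ge\la(K+\alpha)K^{d-1}\ra$. We insert this into lemma \ref{lem-c2} and obtain
$$d\,\la(K^2-2c_2)K^{d-2}\ra\le\la(K+\alpha)K^{d-1}\ra .$$
If $M$ is connected, the right hand side is at most $2\la K^d\ra$ by theorem \ref{thm-Kalpha}, and the claim follows.

If $M$ is disconnected, then $\la K^d\ra=0$ by lemma \ref{lem-disconnected}, and the claim follows from lemma \ref{lem-positive}.
\end{proof}

\begin{remark}\label{rem-earlier}
For $d=2$ the inequality $c_1^2\le3c_2$ is equivalent to the de Bruijn--Erd\H os theorem. It was proved for line arrangements in \cite{EFU22} and for matroids in \cite{M23}. Applying it along the cones of codimension two bounds the slope $\la c_1^d\ra/\la c_1^{d-2}c_2\ra$ by $3$ in every dimension. Theorem \ref{thm-slope} is stronger than this as soon as $d\ge7$.

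If $M$ is realizable over $\CC$, then \eqref{eq-yau} itself holds, by the logarithmic Miyaoka--Yau inequality \cite{GT16}. Theorem \ref{thm-slope} is thus new for arrangements in positive characteristic and for non-realizable matroids. The inequalities of Miyaoka--Yau type in \cite{dBP24} and \cite{ChL26} concern different numbers: both use the polarization $\alpha$ instead of $K$.
\end{remark}

\begin{remark}\label{rem-open}
We have not been able to decide whether \eqref{eq-yau} holds for all matroids. By lemma \ref{lem-c2} and \eqref{eq-ray} we have
$$\la(2r\,c_2-d\,c_1^2)\,c_1^{d-2}\ra=(d-2)!\sum_F(r-2\rk F)\,V(\emptyset,F)\,V(F,E),$$
so the question is whether the sum on the right is always non-negative. For a finite projective geometry it vanishes, because the flats of rank $k$ cancel those of rank $r-k$. Hence \eqref{eq-yau} could not be improved.
\end{remark}

\section{Upper bounds for all Chern numbers}\label{sec-all}

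We now turn to arbitrary Chern numbers. For a partition $\lambda=(\lambda_1,\dots,\lambda_m)$ of $d$ put
$$\gamma_\lambda:=\frac1{d+1}\prod_{i=1}^m\binom{d+1}{\lambda_i}.$$
This is the ratio $c_\lambda/c_d$ for $\PP^d$, and hence for every compact ball quotient.

\begin{theorem}\label{thm-all}
Let $M$ be a loopless matroid of rank $d+1\ge2$. For every $g\in E$ and every partition $\lambda$ of $d$ we have
$$0\le c_\lambda(M)\le\gamma_\lambda\,\mu(M\setminus g)\le\gamma_\lambda\,\mu(M).$$
In particular $\la K^d\ra_M\le(d+1)^{d-1}\mu(M)$.
\end{theorem}

The proof is by deletion and contraction. A contraction produces powers of a normal class, so the induction needs a more general statement.

\begin{notation}\label{not-paths}
For $\emptyset\ne S\subseteq E$ let $\beta_S:=[f]$, where $f(F)=1$ if $F$ meets $S$ and $f(F)=0$ otherwise. This is $c_1(N)$ for the matroid $N$ of rank one whose non-loops are the elements of $S$. We put $\mu(M,S):=\mu(M|S)$ if $S$ spans $M$, and $\mu(M,S):=0$ otherwise.

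With $Q$ as in notation \ref{not-phi} we define polynomials $P_d(j)$ in $t_1,\dots,t_m$ as follows. We set $P_d(-1):=0$, $P_0(0):=1$ and $P_0(j):=0$ for $j>0$, and
$$P_d(j):=\sum_{a\ge0}Q_a\,P_{d-1}(j+a-1)\qquad(d\ge1,\ j\ge0).$$
Inequalities between polynomials in the $t_h$ are meant coefficient by coefficient.
\end{notation}

Call a sequence $(a_1,\dots,a_r)$ of non-negative integers with sum $d$ \emph{admissible} if $a_1+\dots+a_i\ge i$ for all $i\le d$. Unwinding the recursion shows that $P_d(0)$ is the sum of $Q_{a_1}\cdots Q_{a_r}$ over all admissible sequences. By the cycle lemma of Dvoretzky and Motzkin, exactly one of the $r$ cyclic shifts of any sequence with sum $d$ is admissible. Hence $P_d(0)$ is $1/r$ times the coefficient of $x^d$ in $Q(x)^r$. In other words,
\begin{equation}\label{eq-cycle}
 \text{the coefficient of }t_1^{\lambda_1}\cdots t_m^{\lambda_m}\text{ in }P_d(0)\text{ is }\gamma_\lambda .
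\end{equation}

\begin{proposition}\label{prop-induction}
Let $S\subseteq E$ be non-empty with $|E\setminus S|\le1$, and let $j\ge0$. Then
$$\la\beta_S^j\,\Phi(M)\ra_M\le\mu(M,S)\,P_d(j).$$
\end{proposition}
\begin{proof}
We use induction on $|E|$. For $d=0$ the two sides are equal, so let $d\ge1$.

If $M$ has two parallel elements, we delete one of them, choosing the one outside $S$ if there is such. Neither side changes, so we may assume that $M$ is simple. If $S$ does not span, the element outside $S$ is a coloop. Then $\beta_S$ and $\Phi(M)$ are pull-backs from $M|S$ by lemma \ref{lem-deletion} (a), and the left hand side vanishes by lemma \ref{lem-standard} (b).

So let $S$ span $M$. We choose $e\in S$ and put $S':=S\setminus e$ and $\beta':=\beta_{S'}$. The set $S'$ is non-empty and spans $M/e$, and $\beta'$ is a pull-back along the map $\pi$ that forgets $e$. We write $x_e$ and $\rho_e$ for $x_{\{e\}}$ and $\rho_{\{e\}}$. Then
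$$\rho_e\beta_S=0,\qquad\rho_e\beta'=\beta_{S'},\qquad\rho_e\Phi(M)=\Phi(M/e).$$
Put $T_i:=\la\beta_{S'}^i\Phi(M/e)\ra_{M/e}$ for $i\ge0$, and $T_{-1}:=0$. By induction we have $T_i\le\mu(M/e,S')\,P_{d-1}(i)$. We proceed in three steps.

\begin{enumerate}
\item[1.] We replace $\beta_S$ by $\beta'$. The difference $\beta_S-\beta'$ is the sum of the $x_F$ with $F\cap S=\{e\}$. Apart from $\{e\}$ there is at most one such flat, namely $F=\{e,g\}$ with $g\notin S$. For this flat $M|F$ is free of rank two. In its Chow ring $\beta_S$ and $\beta'$ restrict to zero and $\Phi(M|F)=1$, so $F$ contributes nothing to the following computation. We obtain
\begin{equation}\label{eq-step1}
 \la(\beta_S^j-\beta'^{\,j})\,\Phi(M)\ra=\sum_{a+b=j-1}\la x_e\,\beta_S^a\,\beta'^{\,b}\,\Phi(M)\ra=T_{j-1}.
\end{equation}
If $e$ is a coloop of $M$, then $\la\beta'^{\,j}\Phi(M)\ra=0$ by lemmas \ref{lem-deletion} (a) and \ref{lem-standard} (b). In this case we are done, since $\mu(M/e,S')=\mu(M,S)$ and $P_{d-1}(j-1)\le P_d(j)$. From now on $e$ is not a coloop.

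\item[2.] We delete $e$. Put $R(x):=(Q(x)-1)/x$. Lemma \ref{lem-deletion} (b) can be written as
$$\Phi(M)=\pi^*\Phi(M\setminus e)+D\,R(\nu)\,\Phi(M).$$
Let $F\ne\{e\}$ be a flat occurring in $D$. Then $e$ is a coloop of $M|F$. The classes that $\beta'$, $\nu$ and $\Phi(M)$ induce on $M|F$ are all pull-backs from $M|(F\setminus e)$. By lemma \ref{lem-standard} (b) the flat $F$ contributes nothing, and hence
\begin{equation}\label{eq-step2}
 \la\beta'^{\,j}\Phi(M)\ra_M=\la\beta_{S'}^j\Phi(M\setminus e)\ra_{M\setminus e}+\la x_e\,\beta'^{\,j}R(\nu)\,\Phi(M)\ra_M .
\end{equation}

\item[3.] We show that the last term of \eqref{eq-step2} does not decrease if $\nu$ is replaced by $\beta'$. Suppose that $e\in\cl(F\setminus e)$. As $M$ is simple, $F\setminus e$ has at least two elements, so it meets $S'$. By the description of $\nu$ in lemma \ref{lem-deletion} (b), the class $\beta'-\nu$ is therefore a non-negative combination of classes $x_F$ with $F\ne\{e\}$.

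From $R(x)=\sum_ht_h\prod_{i<h}(1+t_ix)$ we get
$$R(\beta')-R(\nu)=(\beta'-\nu)\sum_{k<h}t_kt_h\prod_{i<k}(1+t_i\nu)\prod_{k<i<h}(1+t_i\beta').$$
The class $\nu$ has no positivity of its own, but each factor $1+t_i\nu$ can be absorbed into $\Phi(M)$. Indeed, lemma \ref{lem-deletion} (b) for a single variable says that
$$(1+t_i\nu)\sum_ac_a(M)\,t_i^a=\sum_ac_a(M')\,t_i^a,$$
where $M'$ is obtained from $M$ by turning $e$ into a loop. So every coefficient of
$$\la x_e\,\beta'^{\,j}\,(R(\beta')-R(\nu))\,\Phi(M)\ra$$
is a non-negative combination of numbers $\la x_ex_FP\ra$, with $F\ne\{e\}$ and $P$ a product of Chern classes of matroids. These numbers are non-negative by lemma \ref{lem-positive}. We conclude that
\begin{equation}\label{eq-step3}
 \la x_e\,\beta'^{\,j}R(\nu)\,\Phi(M)\ra\le\la x_e\,\beta'^{\,j}R(\beta')\,\Phi(M)\ra=\sum_{a\ge1}Q_a\,T_{j+a-1}.
\end{equation}
\end{enumerate}
Combining \eqref{eq-step1}, \eqref{eq-step2} and \eqref{eq-step3} with the induction hypothesis, we find
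\begin{align*}
 \la\beta_S^j\,\Phi(M)\ra_M&\le\la\beta_{S'}^j\Phi(M\setminus e)\ra_{M\setminus e}+\sum_{a\ge0}Q_a\,T_{j+a-1}\\
 &\le\big(\mu(M\setminus e,S')+\mu(M/e,S')\big)\,P_d(j).
\end{align*}
The sum in parentheses is $\mu(M,S)$, by the deletion--contraction formula for the M\"obius number of $M|S$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-all}]
The first inequality is lemma \ref{lem-positive}. The second follows from proposition \ref{prop-induction} with $S=E\setminus g$ and $j=0$, together with \eqref{eq-cycle}. The third is again the deletion--contraction formula.
\end{proof}

For many matroids the number $\mu$ can be replaced by the top Chern number, exactly or almost exactly.

\begin{corollary}\label{cor-cd}
Let $d\ge2$ and let $\lambda$ be a partition of $d$.
\begin{enumerate}
\item If $M$ has a free element, then $c_\lambda(M)\le\gamma_\lambda\,\la c_d\ra_M$.
\item If $\varepsilon<1/2$ and no flat of rank $d$ has more than $\varepsilon|E|$ elements, then
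$$c_\lambda(M)\le\frac{1-\varepsilon}{1-2\varepsilon}\;\gamma_\lambda\,\la c_d\ra_M .$$
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\mu^0,\dots,\mu^d$ be the absolute values of the coefficients of the reduced characteristic polynomial. For every $e\in E$ the number $\mu^k$ is the sum of $\mu(M|F)$ over the flats $F$ of rank $k$ that do not contain $e$, and $\mu^d=\mu(M)$. By remark \ref{rem-csm} the number $\la c_d\ra$ is the beta invariant, that is,
$$\la c_d\ra=\mu^d-\mu^{d-1}+\mu^{d-2}-\dots\pm\mu^0.$$

(a) If $g$ is free, the flats of $M$ not containing $g$ are exactly the flats of $M\setminus g$ other than $E\setminus g$. The defining recursion of the M\"obius function then gives $\la c_d\ra=\mu(M\setminus g)$, and theorem \ref{thm-all} applies.

(b) The sum of $\mu(M|H)$ over all flats $H$ of rank $d$ is $\mu^d+\mu^{d-1}$. So the sum over those that contain a given element is $\mu^{d-1}$. Averaging over the elements yields $\mu^{d-1}\le\varepsilon(\mu^d+\mu^{d-1})$. The sum $\mu^{d-2}-\mu^{d-3}+\dots$ is the beta invariant of a truncation of $M$, hence non-negative. Thus
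$$\la c_d\ra\ge\mu^d-\mu^{d-1}\ge\frac{1-2\varepsilon}{1-\varepsilon}\,\mu(M),$$
and we conclude by theorem \ref{thm-all}.
\end{proof}

It remains to see that the constants $\gamma_\lambda$ are optimal. The next statement is an asymptotic local form of Mustafin's proportionality theorem for quotients of Drinfeld's half space \cite{Mu78}. We give a direct proof.

\begin{proposition}\label{prop-sharp}
Let $M_q$ be the matroid of all points of the $d$-dimensional projective space over the field with $q$ elements, and let $M_q^+$ be obtained from it by adding a free element. Then
$$\lim_{q\to\infty}\frac{c_\lambda(M_q)}{\mu(M_q)}=\lim_{q\to\infty}\frac{c_\lambda(M_q^+)}{\mu(M_q)}=\gamma_\lambda .$$
Hence none of the constants $\gamma_\lambda$ in theorem \ref{thm-all} or in corollary \ref{cor-cd} (a) can be lowered.
\end{proposition}
\begin{proof}
Let $\xi_q$ be the linear form $P\mapsto\la P\ra_{M_q}$ on the space of homogeneous polynomials of degree $d$ in variables $u_1,\dots,u_r$. A flat of rank $k$ has $1+q+\dots+q^{k-1}$ elements. So $\sum_iq^{i-1}u_i$ is the class of the additive function $F\mapsto|F|$, and it vanishes. Applying this also to the restrictions $M_q|F$ and using \eqref{eq-split}, we see that $\xi_q$ vanishes on all multiples of
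$$\sum_{i\le r}q^{i-r}u_i\qquad\text{and}\qquad(u_k-u_{k+1})\sum_{i\le k}q^{i-k}u_i\quad(1\le k\le d).$$

Fix a norm and let $\xi$ be an accumulation point of $\xi_q/\|\xi_q\|$ for $q\to\infty$. Then $\xi\ne0$, and $\xi$ vanishes on the multiples of $u_r$ and of all $u_k^2-u_ku_{k+1}$. Replacing $u_k^2$ by $u_ku_{k+1}$ repeatedly turns a monomial $u_1^{a_1}\cdots u_r^{a_r}$ into $u_1\cdots u_d$ if $(a_1,\dots,a_r)$ is admissible, and into a multiple of $u_r$ otherwise. Hence $\xi$ is a non-zero multiple of the form $\xi_\infty$ that is one on admissible monomials and zero on all others.

Let $Y:=\prod_{k=1}^d(u_k-u_{k+1})$. Then $\xi_\infty(Y)=1$, so $\xi_q/\xi_q(Y)$ converges to $\xi_\infty$. The number $\xi_q(Y)$ counts the maximal chains of flats. It is asymptotic to $q^{r(r-1)/2}=\mu(M_q)$. Therefore
$$\frac{\la\Phi(M_q)\ra}{\mu(M_q)}\longrightarrow\xi_\infty\Big(\prod_iQ(u_i)\Big)=P_d(0).$$
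By lemma \ref{lem-deletion} and example \ref{ex-uniform} we have $\la\Phi(M_q^+)\ra=\la\Phi(M_q)/Q(u_r)\ra_{M_q}$. This leads to the same limit, because $\xi_\infty$ vanishes on the multiples of $u_r$. Now use \eqref{eq-cycle}.
\end{proof}

\section{Chern numbers of smooth tropical varieties}\label{sec-global}

Finally we add up the local inequalities of sections \ref{sec-slope} and \ref{sec-all}.

\begin{definition}[Smooth tropical varieties]
An abstract tropical variety $X$ of dimension $d$ in the sense of \cite{AR07} is \emph{smooth} if every point $p$ has a neighborhood that is isomorphic to a neighborhood of the origin in $B(M_p)$, for some loopless matroid $M_p$ of rank $d+1$ and with $p$ corresponding to the origin. We call $p$ a \emph{vertex} if $B(M_p)$ has no lineality space or, equivalently, if $M_p$ is connected.
\end{definition}

This is the notion of smoothness used in \cite{FR10}. It includes the varieties of \cite{A09} and all compact tropical manifolds without boundary. Since $X$ is a finite polyhedral complex, it has only finitely many vertices.

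\begin{definition}[Chern numbers]
By \cite[section 3]{LRS23} the cycles $\csm_k(M)$ are invariant under integer affine isomorphisms of matroid fans. So the cycles $c_j\cdot B(M_p)$ glue to a cycle $c_j(X)\in Z_{d-j}(X)$. For a partition $\lambda$ of $d$ we let $c_\lambda(X)$ be the degree of the zero-dimensional cycle $c_{\lambda_1}(X)\cdots c_{\lambda_m}(X)$. Moreover we put
$$\mu(X):=\sum_{p\text{ vertex of }X}\rk H_d(X,X\setminus\{p\};\mathbb Z).$$
\end{definition}

\begin{theorem}\label{thm-global}
Let $X$ be a smooth tropical variety of dimension $d\ge2$. Then
\begin{enumerate}
\item $(d-2)\,c_1^d(X)\le2d\;c_1^{d-2}c_2(X)$,
\item $0\le c_\lambda(X)\le\gamma_\lambda\,\mu(X)$ for every partition $\lambda$ of $d$,
\item $c_\lambda(X)\le\gamma_\lambda\deg c_d(X)$ for every $\lambda$, provided that at every vertex $p$ the matroid $M_p$ can be chosen to have a free element.
\end{enumerate}
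The constants in (b) and (c) are optimal.
\end{theorem}
\begin{proof}
The intersection product on $X$ is computed locally, and intersecting with a cycle that is cut out by rational functions amounts to applying these functions (see \cite[section 2]{A09} and \cite{FR10}). Hence the weight of $c_{\lambda_1}(X)\cdots c_{\lambda_m}(X)$ at $p$ is $c_\lambda(M_p)$.

This cycle is locally invariant under translation by the lineality space of $B(M_p)$, and it has dimension zero. So its weight vanishes unless $p$ is a vertex. The link of the origin in $B(M_p)$ is the order complex of the proper part of the lattice of flats. By \cite{F66} the group $H_d(X,X\setminus\{p\};\mathbb Z)$ therefore has rank $\mu(M_p)$.

The three statements now follow by summing theorem \ref{thm-slope}, theorem \ref{thm-all} and corollary \ref{cor-cd} (a) over the vertices. Optimality follows from proposition \ref{prop-sharp}, since the fans $B(M_q)$ and $B(M_q^+)$ are smooth varieties themselves.
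\end{proof}

\begin{corollary}
For $d\ge3$ let $\sigma_d$ be the supremum of $c_1^d(X)/c_1^{d-2}c_2(X)$ over all smooth tropical varieties $X$ of dimension $d$ with $c_1^d(X)>0$. Then
$$2+\frac2d\le\sigma_d\le2+\frac4{d-2}.$$
In particular $\sigma_d$ tends to $2$ as $d\to\infty$.
\end{corollary}
\begin{proof}
The upper bound is theorem \ref{thm-global} (a). By proposition \ref{prop-sharp} the slopes of the fans $B(M_q)$ tend to $\gamma_{(1,\dots,1)}/\gamma_{(2,1,\dots,1)}=2(d+1)/d$, which gives the lower bound.
\end{proof}

\end{document}
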